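# Optimal exponents for convergence to an extreme value distribution in non-uniformly expanding systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how fast the maxima along orbits of a non-uniformly expanding map approach an extreme value distribution. For invariant densities in $L^p$ and stretched exponential mixing, Holland, Rabassa and Sterk obtained sub-polynomial error bounds from a hypothesis on recurrence. We replace that hypothesis by the usual smoothness condition of Pesin theory and obtain a power law whenever correlations decay superpolynomially. The exponent is explicit in $p$ and the Lyapunov exponents. We also obtain an explicit power law for Young towers with tails $O(n^{-\beta})$, for every $\beta>1$, without assuming first returns. Piecewise affine examples show that both exponents are optimal in every dimension, for all $1<p<\infty$ and $\beta>1$. The applications include Lorenz maps and quadratic maps.

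## 1. Introduction and background

### 1.1. Extremes in dynamical systems

Let $\mathcal X$ be a compact $d$-dimensional Riemannian manifold, possibly with boundary or corners, and let $m$ be its volume. Let $f:\mathcal X\to\mathcal X$ preserve an ergodic probability measure $\nu$. Except in Section 4.2, $\nu$ has a density $\rho$. Given $z\in\mathcal X$, put
$$\phi(x)=-\log\operatorname{dist}(x,z),\qquad M_n=\max_{0\le i<n}\phi\circ f^i .$$
We compare $M_n$ with the maximum of $n$ independent copies of $\phi$, using the error term
$$\mathcal B(n)=\sup_{u\in\mathbb R}\big|\nu\{M_n\le u\}-\nu\{\phi\le u\}^n\big|. \tag{1.1}$$
This term is unchanged if $-\log$ is replaced by another continuous strictly decreasing function. It therefore covers all three types of extreme value distribution (EVD).

Let $u_n=(u+\log n)/d$. By Lebesgue differentiation, $n\nu\{\phi>u_n\}\to C(z)e^{-u}$ with $C(z)>0$ for $\nu$-a.e. $z$. Hence $\mathcal B(n)\to0$ gives the Gumbel law
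$$\nu\{M_n\le u_n\}\to\exp\{-C(z)e^{-u}\}.$$
The rest of the error in this limit is the error for independent samples, which does not involve the dynamics.

### 1.2. Recurrence statistics and rates of convergence

Collet [5] proved the Gumbel law for interval maps modelled by Young towers with exponential tails. Holland and Nicol [11] obtained rates, at best close to $n^{-1/2}$, from power law bounds on the measure of quickly recurring points.

Our starting point is the main theorem of Holland, Rabassa and Sterk [12, Theorem 2.1]. It assumes that $f$ is non-uniformly expanding, that $\rho\in L^p$ for some $p>1$, that correlations decay stretched exponentially, and that one of two weaker recurrence conditions holds. Depending on the condition, the error bound has the form $(\log n)^{-\alpha}$ or $\exp\{-(\log n)^{\alpha}\}$, with $\alpha<1$ in the second case.

There are related results for Poisson approximation. Chazottes and Collet [4] obtain a power law, with an unspecified exponent, for towers with exponential tails. For polynomial tails, Pène and Saussol [16] prove convergence and Haydn and Wasilewska [8] give a logarithmic error; see also [9]. Su and Bunimovich [18, 3] obtain power laws under further assumptions on a first return map. Finer error terms are available when there is a spectral gap [14] or decay of correlations against $L^1$ [6].

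In this article we find the optimal exponent for non-uniformly expanding maps with density in $L^p$. Write $\lambda_1\ge\dots\ge\lambda_d>0$ for the Lyapunov exponents, and set
$$q=\frac p{p-1},\qquad \chi=\frac{\lambda_1+\dots+\lambda_d}{d\lambda_1}\in[1/d,1],$$
with $q=1$ if $p=\infty$. Under superpolynomial mixing the exponent is $\chi/q$. For towers with tails $O(n^{-\beta})$ it is
$$a=\min\Big\{\frac\chi q,\ \frac{\beta}{q\beta+1},\ \beta-1\Big\}. \tag{1.2}$$

Section 2 states the results. Section 3 derives the upper bounds from four propositions. Section 4 contains further remarks and treats two-dimensional Lorenz maps. Section 5 proves the remaining propositions and constructs the examples.

## 2. Statement of the main results

Balls are open, and constants $C,c>0$ may depend on the system and on $z$. We write $A\approx A'$ if $c\le A/A'\le C$. For sequences, $A\lesssim A'$ means that $A=O(n^\epsilon A')$ for every $\epsilon>0$. For functions of a small radius $r$, it means that $A=O(r^{-\epsilon}A')$ for every $\epsilon>0$.

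### 2.1. Convergence to an EVD under rapid mixing

We use two assumptions.

**(H0) (Non-uniform expansion).** There are $\varsigma\in(0,1]$ and a measurable $\delta:\mathcal X\to(0,1/2]$ with $\log\delta\in L^1(\nu)$ such that the following holds for $\nu$-a.e. $x$. The ball $B(x,\delta(x))$ lies in the interior of $\mathcal X$, and $f$ maps it diffeomorphically onto an open set. On this ball $\|Df\|$, $\|(Df)^{-1}\|$ and the $\varsigma$-Hölder constant of $Df$ are at most $1/\delta(x)$. Moreover, all Lyapunov exponents are positive.

**(H1) (Superpolynomial decay of correlations).** For Lipschitz $\varphi_1$ and bounded $\varphi_2$,
$$\Big|\int\varphi_1\cdot\varphi_2\circ f^n\,d\nu-\int\varphi_1\,d\nu\int\varphi_2\,d\nu\Big|\le\Theta(n)\|\varphi_1\|_{\rm Lip}\|\varphi_2\|_\infty ,$$
where $\Theta(n)=O(n^{-\zeta})$ for every $\zeta>0$.

Condition (H0) allows critical points, discontinuities and unbounded derivatives. For singularities of power law type, one takes $\delta$ to be a small multiple of a power of the distance to the singular set. The smoothness in (H0) is not among the stated hypotheses of [12, Theorem 2.1]. We use it in place of the recurrence conditions there.

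**Theorem 2.1.** *Assume (H0), (H1) and $\rho\in L^p(m)$, where $1<p\le\infty$. Then for $\nu$-a.e. $z$,*
$$\mathcal B(n)\lesssim n^{-\chi/q}.$$

The comparison function $G_{\sqrt n}$ used in [12] differs from $\nu\{\phi\le u_n\}^n$ by $O(n^{-1/2})$. So the error term defined there is $\lesssim n^{-\min\{\chi/q,1/2\}}$.

We give two applications, both of which satisfy (H0). The expanding Lorenz maps of [12, Theorem 2.4] have bounded density and satisfy (H1) with an exponential rate [13, 7]. The Benedicks–Carleson quadratic maps satisfy (H1) with an exponential rate [20, 21], and by [19] there is $\vartheta<1$ with
$$\rho(x)\le C+C\sum_{i\ge1}\vartheta^i|x-f^i(0)|^{-1/2}. \tag{2.1}$$

**Corollary 2.2.** *For these Lorenz maps and quadratic maps, $\mathcal B(n)\lesssim n^{-1}$ for $\nu$-a.e. $z$.*

### 2.2. Convergence to an EVD for towers with polynomial tails

Let $\Lambda\subset\mathcal X$ be an open set, partitioned mod $0$ into countably many open sets. Let $R:\Lambda\to\mathbb N$ be integrable and constant on each of these sets, and suppose that $F=f^R$ maps each of them diffeomorphically onto $\Lambda$. We do not require $R$ to be a first return time. We assume that for some $\sigma<1$, every $k$-cylinder $Z$ of $F$ satisfies:

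- **(T1)** $\operatorname{diam}f^lZ\le C\sigma^k$ for $0\le l<R|_Z$;
- **(T2)** $\log|\det DF|$ varies by at most $C\sigma^k$ on $Z$.

Then $F$ has an ergodic invariant probability $\nu_0\approx m|_\Lambda$. Put $\bar R=\int R\,d\nu_0$. The tower $\Delta=\{(y,l):0\le l<R(y)\}$ carries the usual tower map $\hat f$ and the invariant measure $\mu=(\nu_0\times\text{counting})/\bar R$. Let $\pi(y,l)=f^ly$. We say that the system is *modelled by this tower* if $\pi_*\mu=\nu$.

**Theorem 2.3.** *Assume (H0) and $\rho\in L^p(m)$, where $1<p\le\infty$. Suppose that the system is modelled by a tower with $m\{R>n\}=O(n^{-\beta})$ for some $\beta>1$. Then for $\nu$-a.e. $z$,*
$$\mathcal B(n)\lesssim n^{-a},$$
*where $a$ is given by (1.2).*

### 2.3. Optimality of the exponents

**Theorem 2.4.** *Let $d\ge1$, $1<p<\infty$, $\chi_0\in[1/d,1]$ and $\epsilon>0$. For each of the following statements there is a piecewise affine map of a $d$-dimensional box, with $|\chi-\chi_0|<\epsilon$, for which it holds.*

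1. *The hypotheses of Theorem 2.1 hold with stretched exponential $\Theta$. For $z$ in a set of positive $\nu$-measure, $\mathcal B(n)\ge n^{-\chi/q-\epsilon}$ for infinitely many $n$.*
2. *The hypotheses of Theorem 2.3 hold with a prescribed $\beta>1$. For $z$ in a set of positive $\nu$-measure, $\mathcal B(n)\ge n^{-a-\epsilon}$ for infinitely many $n$.*

In particular, the rate in Corollary 2.2 does not hold for all rapidly mixing systems.

## 3. General convergence estimates and proof of main theorems

### 3.1. Key estimates

For $B=B(z,r)$, let $b=\nu(B)$, $\nu_B=\nu(\,\cdot\mid B)$ and $\tau_B(x)=\min\{t\ge1:f^tx\in B\}$. Put
$$H(k)=\nu\{\tau_B>k\},\qquad H_B(k)=\nu_B\{\tau_B>k\},\qquad \mathcal E(r)=\sup_k|H(k)-H_B(k)|.$$
By invariance, $\nu\{M_n\le-\log r\}=H(n)$. Define $j$ and $N$ by $2^{-j-1}<r\le2^{-j}$ and $N=2^{jd}$. For $\nu$-a.e. $z$ we have $b\approx1/N$.

The first proposition follows the method of Hirata, Saussol and Vaienti [10]. It does not need a density.

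**Proposition 3.1.** *For all $n,g\ge1$,*
$$H(n)-(1-b)^n=b\sum_{k=0}^{n-1}(1-b)^{n-1-k}\big(H(k)-H_B(k)\big), \tag{3.1}$$
$$\mathcal E(r)\le\nu_B\{\tau_B\le g\}+gb+\sup_k\big|\nu_B(f^{-g}\{\tau_B>k\})-H(k)\big|. \tag{3.2}$$
*If $\nu$ has a positive finite local dimension at $z$, and $\mathcal E(r)\lesssim b^{\alpha}$ with $0<\alpha\le1$, then $\mathcal B(n)\lesssim n^{-\alpha}$.*

*Proof.* Invariance gives $H(k+1)=H(k)-bH_B(k)$, and (3.1) follows by induction. Ignoring visits at times $1,\dots,g$ changes $H_B$ by at most $\nu_B\{\tau_B\le g\}$ and changes $H$ by at most $gb$. This gives (3.2).

For the last assertion, choose $r_n$ with $n^{-1}\log n\le\nu(B(z,r_n))\le n^{-1+o(1)}$. If $r\le r_n$, then (3.1) gives $|H(n)-(1-b)^n|\le\mathcal E(r)\lesssim n^{-\alpha}$. If $r>r_n$, then by monotonicity both $H(n)$ and $(1-b)^n$ are at most $n^{-1}+\mathcal E(r_n)$. ∎

The next proposition collects facts of Pesin type. For earlier versions of parts 2 and 3, see [17] and [15, 2] respectively.

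**Proposition 3.2.** *Assume (H0). For $\nu$-a.e. $z$, every $\epsilon\in(0,1)$, all small $r$ and all $1\le k\le k_r:=(1-\epsilon)|\log r|/\lambda_1$:*

1. *$f^k$ is a diffeomorphism on $B$, with $\operatorname{diam}f^kB\le r^{\epsilon/2}$ and $|\det Df^k|\ge\frac12|\det Df^k(z)|$ on $B$;*
2. *$B\cap f^{-k}B=\emptyset$.*

*Furthermore:*

3. *there is a ball $U$ on which $\rho\ge c$ almost everywhere.*

The last two propositions assume the hypotheses of Theorem 2.3. Put $R_k=\sum_{i<k}R\circ F^i$. Then $T_k(y,l)=R_k(y)-l$ is the time of the $k$th return to the base of the tower. Functions on $\mathcal X$ are lifted to $\Delta$ by $\pi$. With $B'=B(z,r/2)$, define
$$\theta^+(r)=\frac{\mu\{\pi x\in B,\ \tau_B\le T_{2j^2}\}}b,\qquad \theta^-(r)=\frac{\mu\{\pi x\in B',\ \tau_{B'}<T_1\}}b .$$
Let $a_0=\min\{1,\beta-1\}$, and note that $a\le a_0$.

**Proposition 3.3.** *For $\nu$-a.e. $z$ there is $e(r)\lesssim N^{-a_0}$ such that, for all $k\ge0$,*
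$$\theta^-(r)H(k)\mathbf 1_{\{k\ge1/(4b)\}}-e(r)\le H(k)-H_B(k)\le\theta^+(r)+e(r).$$

**Proposition 3.4.** *For $\nu$-a.e. $z$, $\theta^+(r)\lesssim N^{-a}$.*

### 3.2. Proof of main theorems

**Proof of Theorem 2.1.** Fix a small $\epsilon>0$ and a compact set $U'\subset U$ of positive measure. Let $k$ be the last time up to $k_r$ at which $f^kz\in U'$. By the ergodic theorem, $k/k_r\to1$ and $\log|\det Df^k(z)|\sim k\sum_i\lambda_i$. So Proposition 3.2 gives, for small $r$,
$$f^kB\subset U,\qquad |\det Df^k|\ge N^{\chi-2\epsilon}\ \text{ on }B,\qquad \tau_B>k\ \text{ on }B. \tag{3.3}$$
Hence $f^k$ maps $B\cap\{\tau_B\le g\}$ injectively into $U\cap\{\tau_B\le g\}$. The latter set has volume at most $C\nu\{\tau_B\le g\}\le Cgb$. Therefore, for every $g$,
$$m(B\cap\{\tau_B\le g\})\le Cgb\,N^{-\chi+2\epsilon}. \tag{3.4}$$

Take $g=\lceil N^\epsilon\rceil$. By Lebesgue differentiation, $\|\rho\mathbf 1_B\|_p\le Cb^{1/p}$ for $\nu$-a.e. $z$. Hölder's inequality now gives
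$$\nu_B\{\tau_B\le g\}\le CN^{(-\chi+3\epsilon)/q}.$$

It remains to bound the last term in (3.2). Choose $0\le\varphi\le1$ equal to $1$ on $B$ and to $0$ outside $B(z,r+N^{-2q})$, with $\|\varphi\|_{\rm Lip}\le CN^{2q}$. Hölder's inequality gives $\|\varphi-\mathbf 1_B\|_{L^1(\nu)}\le CN^{-2}$. By (H1), the term is at most
$$CN\big(N^{-2}+N^{2q}\Theta(g)\big)=O(1/N).$$
As $\epsilon$ is arbitrary, $\mathcal E(r)\lesssim N^{-\chi/q}$, and Proposition 3.1 applies. ∎

**Proof of Corollary 2.2.** For Lorenz maps we have $\chi=q=1$.

For quadratic maps, (2.1) gives $\rho\in L^{3/2}$. By Borel–Cantelli, almost every $z$ satisfies $|z-f^i(0)|\ge ci^{-2}$ for all $i$. For small $r$, the terms of (2.1) with $i\le|\log r|^2$ therefore have a uniformly bounded sum on $B$. The other terms have total integral $O(r^2)$. Thus $\nu(A)\le Cm(A)+Cr^2$ for $A\subset B$. Applying this to (3.4) gives $\nu_B\{\tau_B\le g\}\le CN^{-1+3\epsilon}$. The rest of the preceding proof is unchanged. ∎

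**Proof of Theorem 2.3.** Propositions 3.3 and 3.4 give $\mathcal E(r)\lesssim N^{-a}$. Now apply Proposition 3.1. ∎

Theorem 2.4 is proved in Section 5.4.

## 4. Further remarks, including two-dimensional Lorenz maps

### 4.1. On the three exponents

Each term of (1.2) is realised by a different example in Section 5.4. The term $\chi/q$ comes from returns that occur soon after a ball has grown to unit size in its fastest direction. The term $\beta/(q\beta+1)$ comes from two visits to a ball during one long excursion. The term $\beta-1$ comes from excursions that avoid the ball.

The examples have countably many branches. They do not decide whether larger exponents hold for maps that are smooth everywhere. We also do not determine the factor hidden in $\lesssim$, and Theorem 2.4 reaches $p=\infty$ only as a limit.

### 4.2. Two-dimensional Lorenz maps

Let $f$ be the Poincaré map of the geometric Lorenz flow considered in [12, Theorem 2.9], with SRB measure $\nu$. A power law rate for this map is conjectured in [12].

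We use the following facts. The first coordinate evolves under an expanding Lorenz map $f_1$, and $\nu$ projects to its absolutely continuous measure $\nu_1$. The local dimension $d_\nu\in[1,2]$ exists almost everywhere. Finally, for $\nu$-a.e. $z$ there is $\vartheta<1$ such that, for small balls $B$ centred at $z$,
$$\sup_k\big|\nu(B\cap f^{-g}\{\tau_B>k\})-bH(k)\big|\le C\vartheta^g . \tag{4.1}$$
This is the estimate of [12, Proposition 3.2(3)], whose hypotheses are verified for this map in [22].

**Proposition 4.1.** *For this map, $\mathcal B(n)\lesssim n^{-1/d_\nu}$ for $\nu$-a.e. $z$.*

*Proof.* Let $r=2^{-j}$ and $g=\lceil r^{-\epsilon}\rceil$. Let $G_j$ be the set of centres of intervals $I$ of radius $4r$ for which $\nu_1(I\cap\{\tau_I\le g\})\le r^{2-4\epsilon}$. By (3.4) for $f_1$, almost every point lies in $G_j$ for all large $j$.

Let $A_j$ be the set of $(x,y)$ such that $\operatorname{dist}(x,G_j)<r$ and $|f_1^tx-x|<2r$ for some $1\le t\le g$. Summing over a maximal $r$-separated subset of $G_j$ gives $\nu(A_j)\le Cr^{1-4\epsilon}$. An $r$-ball is covered by boundedly many sets of diameter less than $r$, so Fubini's theorem gives
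$$\int\frac{\nu(A_j\cap B(z,r))}{\nu(B(z,r))}\,d\nu(z)\le C\nu(A_j).$$
By Markov's inequality and Borel–Cantelli, for $\nu$-a.e. $z$ the integrand is at most $r^{1-5\epsilon}$ for large $j$. Also $\nu(B(z,r))\lesssim\nu(B(z,r/2))$, because the local dimension exists.

Hence $\nu_B\{\tau_B\le g\}\le r^{1-6\epsilon}$ for all radii in $(r/2,r]$. Since $b\le Cr$, (3.2) and (4.1) give $\mathcal E(r)\lesssim r$. Proposition 3.1 completes the proof. ∎

## 5. Proofs of the main results

### 5.1. Proof of Proposition 3.2

We use the following standard argument both forwards and backwards in time.

**Lemma 5.1.** *For $i\ge0$, let $g_i$ be a diffeomorphism of $B(z_i,\delta_i)$ onto an open set, with $g_i(z_i)=z_{i+1}$. Suppose that $\|(Dg_i)^{\pm1}\|$ and the $\varsigma$-Hölder constant of $Dg_i$ are at most $1/\delta_i$, where $\log\delta_i=o(i)$. Put $g_{i,k}=g_{i+k-1}\circ\dots\circ g_i$, and suppose that for some $L\ge1$ and $\lambda\in\mathbb R$,*
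$$\limsup_{k\to\infty}\frac1k\sum_{i<k}\log\big(2\|Dg_{i,L}(z_i)\|\big)<L\lambda .$$
*Then for each $\gamma>0$ there is $C$ with the following property. If $Cre^{(\lambda+\gamma)i}\le1$ for $0\le i\le k$, then $g_{0,k}$ is a diffeomorphism on $B(z_0,r)$. On this ball $\|Dg_{0,k}\|\le Ce^{\lambda k}$, and the Jacobian of $g_{0,k}$ varies by a factor of at most $2$.*

*Proof.* Put $U_i=B(z_i,ce^{-\gamma i})$. All the regularity bounds for $g_i,\dots,g_{i+L-1}$ are $e^{o(i)}$. So for small $c$, the map $g_{i,L}$ is defined on $U_i$ and satisfies $\|Dg_{i,L}\|\le2\|Dg_{i,L}(z_i)\|$ there. We may also arrange that the oscillations of $\log|\det Dg_i|$ on $U_i$ have sum at most $\log2$.

Suppose $g_{0,i}(x)\in U_i$ for all $i<k$. Cut $[0,k)$ into blocks of length $L$ in each of the $L$ possible phases, leaving at most two incomplete blocks each time. Multiplying the resulting bounds gives
$$\|Dg_{0,k}(x)\|^L\le e^{o(k)}\prod_{i\le k-L}2\|Dg_{i,L}(z_i)\|\le (C_0e^{\lambda k})^L$$
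for some $C_0\ge1$. Take $C=C_0/c$. Integrating along radial geodesics shows inductively that $g_{0,i}(B(z_0,r))\subset U_i$ for $i\le k$. All the assertions follow. ∎

**Part 1.** Apply the lemma along the orbit of $z$, with $\gamma=\epsilon\lambda_1/5$ and $\lambda=\lambda_1+\gamma$. Its hypotheses hold for large $L$ by the ergodic theorem, because $L^{-1}\int\log\|Df^L\|\,d\nu\to\lambda_1$. For $k\le k_r$ we have $re^{(\lambda+\gamma)k}\le r^{3\epsilon/5}$, and part 1 follows.

**Part 2.** Fix $0<\gamma\le\lambda_1$. For $t\ge1$, put $s=e^{-\gamma t}$ and $k=\lfloor\gamma t/(2\lambda_1)\rfloor\le t$. Let $G_t$ be the set of $z$ such that $f^k$ is a diffeomorphism on $B(z,s)$ with Jacobian at least $e^{k\lambda_1/2}$. By part 1, $\nu$-a.e. point lies in $G_t$ for all large $t$. Put
$$A_t=\{x:\operatorname{dist}(x,f^tx)<s,\ \rho(f^kx)\ge t^{-2}\}.$$
For $z\in G_t$, a change of variables gives
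$$m(A_t\cap B(z,s))\le e^{-k\lambda_1/2}\,t^2\,\nu\big(f^{-(t-k)}B(z,2s)\big)=e^{-k\lambda_1/2}\,t^2\,\nu(B(z,2s)).$$
Summing over a maximal $s$-separated subset of $G_t$ yields $m(A_t\cap G_t)\le Ct^2e^{-k\lambda_1/2}$. Also $\nu\{\rho\circ f^k<t^{-2}\}\le Ct^{-2}$. Both bounds are summable in $t$.

So for $\nu$-a.e. $z$ we have $\operatorname{dist}(z,f^tz)\ge e^{-\gamma t}$ for all large $t$. Such a point is not periodic, and hence $\operatorname{dist}(z,f^tz)\ge ce^{-\gamma t}$ for all $t\ge1$. Take $\gamma=\epsilon\lambda_1/4$. For $t\le k_r$ and small $r$, this distance is at least $cr^{\epsilon/4}>r+r^{\epsilon/2}$. Part 2 now follows from part 1.

**Part 3.** Let $(x_{-i})_{i\ge0}$ be a typical past in the natural extension. The local inverses of $f$ along it satisfy the regularity hypotheses of Lemma 5.1, with $\delta_i$ a small multiple of a fixed power of $\delta(x_{-i-1})$. Since $L^{-1}\int\log\|(Df^L)^{-1}\|\,d\nu\to-\lambda_d$, we may take $\gamma=-\lambda=\lambda_d/2$. Thus all the inverse branches along this past are defined on one ball about $x_0$. They contract exponentially there, with distortion at most $2$.

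By countability, there are a ball $U$ and a set of pasts of measure $c_0>0$ for which $x_0\in U$ and these conclusions hold on $U$ with a common constant. Let $\mathcal H_k$ be the family of the resulting branches $h:U\to\mathcal X$ of $f^{-k}$. Their images have total $\nu$-measure at least $c_0$, and their diameters tend to zero uniformly as $k\to\infty$. Distinct branches have disjoint images, since $\{h=h'\}=h^{-1}(h'U)$ is both open and closed in $U$.

Define $\mathcal L_k\psi=\sum_{h\in\mathcal H_k}(\psi\circ h)|\det Dh|$ on $U$. This operator contracts $L^1(m)$, and invariance gives $\rho\ge\mathcal L_k\rho$. Let $\rho_k$ be obtained from $\rho$ by averaging over each set $hU$. Approximation by continuous functions shows that $\|\rho-\rho_k\|_1\to0$. By the distortion bound,
$$\mathcal L_k\rho_k\ge\sum_h\frac{\nu(hU)}{m(hU)}\cdot\frac{m(hU)}{2m(U)}\ge\frac{c_0}{2m(U)} .$$
Letting $k\to\infty$ proves part 3. ∎

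### 5.2. Proof of Proposition 3.3

We need two standard properties of Gibbs–Markov maps [1, 21]. After enlarging $\sigma<1$, every $k$-cylinder $Z$ satisfies
$$F^k_*\nu_0(\cdot\mid Z)\le C\nu_0,\qquad \big\|F^{k+i}_*\nu_0(\cdot\mid Z)-\nu_0\big\|_{TV}\le C\sigma^i . \tag{5.1}$$
The tail bound and (5.1) give $\int R\,\mathbf 1_{\{R\circ F^i>t\}}\,d\nu_0\le Ct^{1-\beta}$ for all $i\ge0$. Hence
$$\mu\{T_K\ge t\}\le CK^\beta t^{1-\beta}. \tag{5.2}$$

The following observation plays the role of the maximal function in [5]. If $\omega_j$ are finite measures on $\mathcal X$, then for almost every $z$,
$$\omega_j\big(B(z,5\cdot2^{-j})\big)\le j^22^{-jd}\,\omega_j(\mathcal X)\quad\text{for all large }j. \tag{5.3}$$
Indeed, by Fubini's theorem and Markov's inequality, the exceptional set for $j$ has volume $O(j^{-2})$.

Now put $K=2j^2$ and $T=T_K$. By (5.2), $\int\min\{T,N\}\,d\mu\lesssim N^{1-a_0}$. This integral is the total mass of each of the measures
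$$\pi_*(\min\{T,N\}\mu),\qquad\sum_{t=1}^N(f^t\circ\pi)_*(\mathbf 1_{\{T\ge t\}}\mu).$$
Apply (5.3) to both, and use (5.2) to bound $\mu\{T>N\}$. For $\nu$-a.e. $z$ we obtain
$$\int_{\pi^{-1}B}\min\{1,bT\}\,d\mu\lesssim bN^{-a_0},\qquad\mu\{\tau_B\le T\}\lesssim N^{-a_0}. \tag{5.4}$$

For $x=(y,l)$, let $\tau'(x)=\tau_B(F^Ky)$. Then $\tau_B\le T+\tau'$, with equality if $\tau_B>T$. Therefore
$$-\mathbf 1_{\{\tau_B\le T\}}\le\mathbf 1_{\{\tau_B>k\}}-\mathbf 1_{\{\tau'>k\}}\le\mathbf 1_{\{k-T<\tau'\le k\}} .$$
Call $Z\times\{l\}$ an *$i$-cell* if $Z$ is an $i$-cylinder. On a $K$-cell, $T$ is constant, and by (5.1) the event on the right has conditional probability at most $C\min\{1,bT\}$. On a $j^2$-cell, the conditional probability of $\{\tau'>k\}$ is $H_0(k)+O(\sigma^{j^2})$, where $H_0(k)=\nu_0\{\tau_B>k\}$. So for any union $Y$ of $j^2$-cells, up to errors $O(\sigma^{j^2})$,
$$-\mu(Y\cap\{\tau_B\le T\})\le\mu(Y\cap\{\tau_B>k\})-\mu(Y)H_0(k)\le C\int_Y\min\{1,bT\}\,d\mu. \tag{5.5}$$

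Taking $Y=\Delta$ gives $\sup_k|H(k)-H_0(k)|\lesssim N^{-a_0}$.

Next let $Y$ be the union of the $j^2$-cells contained in $\pi^{-1}B$. By (T1) and Hölder's inequality, $\mu(\pi^{-1}B\setminus Y)\le C\sigma^{j^2/q}$, which is smaller than any power of $1/N$. The left inequality in (5.5) then gives the upper bound of the proposition. The right inequality and (5.4) give $H(k)-H_B(k)\ge-e(r)$.

Finally, remove from $Y$ all $j^2$-cells that meet the set defining $\theta^-$. The remainder has measure at most $b(1-\theta^-)$. By (T1), $\tau_B<T_1$ throughout the removed cells. If $k\ge1/(4b)$, the part of these cells on which $\tau_B>k$ therefore has measure at most $4\int_{\pi^{-1}B}\min\{1,bT\}\,d\mu$. Applying (5.5) to the remainder gives $H_B(k)\le(1-\theta^-)H(k)+e(r)$. ∎

### 5.3. Proof of Proposition 3.4

Hölder's inequality alone is wasteful for returns late in a long excursion. We separate recurrent points that occur sparsely along the orbit from those that begin a dense run. The former are controlled by the tail of $R$, and the latter have small volume.

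Fix a small $\epsilon>0$. In this subsection $r=2^{-j}$, $K=3j^2$ and $T=T_K$. It suffices to show that for almost every $z\in\Lambda$ and large $j$,
$$\mu\{\pi x\in B,\ \tau_B\le T\}\le N^{-1-a+O(\epsilon)}. \tag{5.6}$$
Indeed, $\nu$-a.e. $z\in\mathcal X$ has an iterate $f^iz\in\Lambda$ satisfying (5.6). The map $f^i$ sends $B(z,2^{-j})$ into $B(f^iz,2^{-j'})$ with $j'=j-O(1)$. Also $T_{2j^2}\le T_{3j'^2}\circ\hat f^i$ for large $j$. So the proposition follows from (5.6) and the invariance of $\mu$.

**Step 1: good centres.** Let $G$ be the set of $z$ for which $B^+=B(z,5r)$ lies in $\Lambda$ and
$$\nu(B^+)+\int_{B^+}R_K\,dm\le\frac{j^5}N,\qquad m(B^+\cap\{\tau_{B^+}\le R_K\})\le N^{-1-\chi+3\epsilon}. \tag{5.7}$$
We claim that almost every $z\in\Lambda$ lies in $G$ for all large $j$. The first bound follows from (5.3), because $\int_\Lambda R_K\,dm\le CK$.

For the second, fix a compact set $U'\subset\Lambda$ of positive measure. Let $k=R_i(z)$ be the largest return time up to $k_{5r}$ for which $F^iz\in U'$. The ergodic theorem for $F$ gives $k/k_{5r}\to1$. So (3.3) holds with $B^+$ and $\Lambda$ in place of $B$ and $U$.

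Let $Z$ be the $i$-cylinder of $z$, and let $h:\Lambda\to Z$ be the inverse of $F^i$. The set $B^+\cap Z=\{x\in B^+:h(f^kx)=x\}$ is open and closed in $B^+$, so $B^+\subset Z$. Thus $f^k=F^i$ maps $B^+\cap\{\tau_{B^+}\le R_K\}$ into $\Lambda\cap\{\tau_{B^+}\le R_K\}$. The latter set has $\nu_0$-measure at most $(K+1)\bar R\,\nu(B^+)$, since each excursion makes on average $\bar R\,\nu(B^+)$ visits to $B^+$. The Jacobian bound in (3.3) now proves the claim.

Let $W=\bigcup_{z\in G}B(z,r)$, and for $x\in W$ put
$$\tau(x)=\min\{t\ge1:f^tx\in W\cap B(x,2r)\}.$$
If $z\in G$, then $\tau\le\tau_B$ on $B$. By (5.3), estimate (5.6) will therefore follow from
$$\mu\{\pi x\in W,\ \tau\le T\}\le N^{-a+O(\epsilon)}. \tag{5.8}$$

**Step 2: very short and very long returns.** Sum the second bound in (5.7) over a maximal $r$-separated subset of $G$, and apply Hölder's inequality. This gives
$$\nu\{x\in W:\tau\le R_K\}\le CN^{(-\chi+3\epsilon)/q}.$$
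By (5.2), the points with $N^{1-\epsilon}<\tau\le T$ have measure $\lesssim N^{-(1-\epsilon)(\beta-1)}$.

It remains to consider, for each of the $O(j)$ powers of two $\ell\le N^{1-\epsilon}$, the set
$$E=\{x\in W:\ \ell\le\tau(x)<2\ell,\ \tau(x)>R_K(x)\},$$
and to bound $\mu\{\pi x\in E,\ T\ge\ell\}$. Put
$$D=\min\{N^{1/(q\beta+1)},\,N^{1-\epsilon}/\ell\}\ge1,\qquad S_t=\sum_{0\le s<t}\mathbf 1_E\circ f^s,$$
$$E^*=\{x\in E:S_t(x)\ge t/D\text{ for all }1\le t\le\ell\}.$$

**Step 3: sparse returns.** If $\ell\le D$, then $E=E^*$. So suppose $\ell>D$.

We use the covering argument familiar from the maximal ergodic theorem. Each visit to $E\setminus E^*$ starts a time interval of some length $t\le\ell$ containing fewer than $t/D$ visits to $E$. Select such intervals greedily from left to right. This shows that any $\ell$ consecutive times contain at most $2\ell/D$ visits to $E\setminus E^*$.

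Since $T\circ\hat f\ge T-1$, invariance gives
$$\frac\ell2\,\mu\{\pi x\in E\setminus E^*,\,T\ge\ell\}\le\sum_{0\le s\le\ell/2}\mu\{\pi\hat f^{\ell-s}x\in E\setminus E^*,\ T(\hat f^\ell x)\ge\ell/2\}\le\frac{2\ell}D\,\mu\{T\ge\ell/2\}.$$
Now use (5.2) and consider the two possible values of $D$:
$$\mu\{\pi x\in E\setminus E^*,\,T\ge\ell\}\lesssim\frac{\ell^{1-\beta}}D\le N^{-\beta/(q\beta+1)}+N^{-a_0+\epsilon}. \tag{5.9}$$

**Step 4: dense runs are rare.** For $y\in\Lambda$, let $\Gamma(y)$ be the union of the balls $B(f^ty,3r)$ with $0\le t<2\ell$ and $f^ty\in W$. By (5.7),
$$\nu(\Gamma(y))+\int_{\Gamma(y)}R_K\,dm\le2\ell j^5/N. \tag{5.10}$$
For $v\ge K$, put
$$Q_v=\{y\in\Lambda:S_t(y)\ge t/D-v\text{ for all }t\le\ell/2\}.$$
We claim that
$$\nu_0(Q_v)\le CDv/\ell. \tag{5.11}$$

Consider a stationary two-sided orbit $(x_t)$ of $\hat f$, and condition on $x_0=(y,0)$. Let $y_1,y_2,\dots$ be the preceding visits to the base, the most recent first. By (5.1), $y_i$ lies in a given $i$-cylinder $Z$ with conditional probability at most $C\nu_0(Z)$. In particular, for a suitable constant $C_1$, the last $K$ excursions have total length at most $C_1K$ with conditional probability at least $3/4$.

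Suppose the orbit visits $E$ at a time in $[-\ell/2,-1]$. The corresponding return occurs at a time in $[0,2\ell)$. So the visited point is within $2r$ of the centre of one of the balls forming $\Gamma(y)$. If the visit is at level $l$ above $y_i\in Z$ with $i>K$, then $f^lZ\subset\Gamma(y)$ by (T1). The conditional expectation of the number of such visits in the $i$th excursion is therefore at most
$$C\sum_Z\nu_0(Z)\,\#\{l<R|_Z:f^lZ\subset\Gamma(y)\}\le C\nu(\Gamma(y))\le Cj^5N^{-\epsilon}/D .$$

For each power of two $t'\le\ell$, Markov's inequality shows that the excursions with $K<i\le t'$ contain more than $t'/(4D)$ such visits with probability at most $Cj^5N^{-\epsilon}$. There are $O(j)$ values of $t'$, and the last $t$ times meet at most $t$ excursions. So for large $j$, with conditional probability at least $1/2$,
$$\#\{s\in[-t,-1]:\pi x_s\in E\}\le C_1K+\frac t{2D}\quad\text{for all }1\le t\le\ell/2. \tag{5.12}$$

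Call time $0$ *marked* if $x_0\in Q_v\times\{0\}$ and (5.12) holds, and define other marked times by shifting. Time $0$ is marked with probability at least $\nu_0(Q_v)/(2\bar R)$. If two marked times are at distance $t\le\ell/2$, counting the visits to $E$ between them gives
$$t/D-v\le C_1K+t/(2D).$$
Hence $t\le CDv$. So any $\lfloor\ell/2\rfloor+1$ consecutive times contain at most $CDv$ marked times. Stationarity now gives (5.11).

**Step 5: the volume of $E^*$.** Let $x\in E^*$ lie in the $K$-cylinder $Z$. Put $g=R_K|_Z$ and $y=F^Kx$. Choose a power of two $v$ with $v/2<g\le v$, so that $K\le v\le4\ell$.

Since $g<\tau(x)<2\ell$, we have $Z\subset\Gamma(y)$. We also have $y\in Q_v$. If $g\le\ell/2$, this follows from $S_t(y)\ge S_{t+g}(x)-g$. Otherwise $Q_v=\Lambda$.

Summing over $Z$ and $v$, and using (5.1), (5.10) and (5.11), we get
$$m(E^*)\le C\sum_v\int_{Q_v}m\big(\Gamma(y)\cap\{R_K>v/2\}\big)\,d\nu_0(y)\le C\sum_v\frac{Dv}\ell\cdot\frac{\ell j^5}{Nv}\lesssim\frac DN .$$
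By Hölder's inequality,
$$\nu(E^*)\lesssim(D/N)^{1/q}\le N^{-\beta/(q\beta+1)}.$$
Together with Step 2 and (5.9), this proves (5.8). ∎

### 5.4. Proof of Theorem 2.4

**Lemma 5.2.** *Assume the hypotheses of Theorem 2.3. For $\nu$-a.e. $z$, if $\alpha<a_0$ and $\theta^-(r)\ge N^{-\alpha}$ along a sequence $r\to0$, then $\mathcal B(n)\ge cn^{-\alpha}$ for infinitely many $n$.*

*Proof.* Take $n=\lfloor1/(2b)\rfloor$. For $k\le n$, both $H(k)$ and $(1-b)^k$ are at least $1/2$. So (3.1) and Proposition 3.3 give $H(n)-(1-b)^n\ge\theta^-(r)/20-e(r)$ for small $r$. ∎

Below, $\epsilon$ is arbitrarily small, so a loss of $O(\epsilon)$ in an exponent is harmless.

**The induced map.** Let $\Lambda=(0,1)^d$. Choose integers $\kappa_1\ge\kappa_2\ge2$ such that
$$\frac{\log\kappa_1+(d-1)\log\kappa_2}{d\log\kappa_1}$$
is within $\epsilon/2$ of $\chi_0$. Divide $\Lambda$ into a grid of boxes whose first side, called the *width*, is $1/\kappa_1$ and whose other sides are $1/\kappa_2$. From one box $I\times P$, cut off countably many slices $J\times P$. Do this so as to leave a box $s_*$ with at least half the original volume.

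We call the slices, the box $s_*$ and the other grid boxes *letters*. For a letter $s$, let $h_s:\Lambda\to s$ be the affine bijection with positive diagonal derivative. For a word $w=s_1\cdots s_k$, put
$$h_w=h_{s_1}\circ\dots\circ h_{s_k},\qquad [w]=h_w\Lambda,\qquad m(w)=m([w]).$$

In all three examples the induced map is $F=h_s^{-1}$ on $s$. It preserves $m$, and the successive letters of a point are independent. Its Lyapunov exponents are $\sum_sm(s)|\log\operatorname{width}(s)|$ and, with multiplicity $d-1$, $\log\kappa_2$. The exponents of $f$ are these divided by $\bar R$. Hence $|\chi-\chi_0|<\epsilon$ whenever the sum of $m(s)|\log m(s)|$ over the slices is small enough. This will be the case below.

**Example A: the exponent $\beta-1$.** This is the familiar piecewise linear model of intermittency. Take slices $s_n$, $n\ge2$, of volume $c_0n^{-\beta-1}$, with $c_0$ small. Let $f$ translate $s_n$ through $n-1$ copies of itself and then map the last copy onto $\Lambda$, so that $f^n=F$ on $s_n$. All copies are placed disjointly in a cube adjacent to $\Lambda$. On the other letters let $f=F$. Extend $f$ affinely to the unused part of the second cube.

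The invariant measure is normalised volume on $\Lambda$ and the copies, so $\rho$ is bounded. Conditions (T1), (T2) and the tail bound are immediate. Condition (H0) holds because $\sum n^{-\beta}\log n<\infty$.

For a fixed ball $B\subset\Lambda$,
$$H(n)\ge c\sum_{k>n}(k-n)k^{-\beta-1}\ge cn^{1-\beta},$$
while $(1-b)^n$ decays exponentially. Thus $\mathcal B(n)\ge cn^{1-\beta}$ for every $z\in\Lambda$ and all large $n$.

**Substitution maps.** The other two examples act on $\Lambda$ itself. Letters are created in order. Each letter $s$ is assigned a word $w(s)$, possibly empty, in letters created before it. The grid boxes and $s_*$ receive the empty word. Define
$$f=h_{w(s)}\circ h_s^{-1}\quad\text{on }s .$$
Thus $f$ replaces the first letter $s$ of a point by $w(s)$. Define recursively $R(s)=1+R(w(s))$, where $R$ is additive on words. Then $f^R=F$. For $l<R$, the map $f^l$ sends a $k$-cylinder onto a box $[w]$ with $|w|\ge k$. So (T1) holds, and (T2) is trivial. We take $\nu=\pi_*\mu$, which has density $\rho\ge1/\bar R$.

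The slices are created in stages, indexed by a rapidly increasing sequence $V_1<V_2<\cdots$ with $V_1$ large. At stage $i$, write $V=V_i$ and $L=\log V$. This stage has a total volume prescribed by $V$, which is divided into finitely many letters. The volume not used below forms one letter with the empty word.

Letters created before stage $i$ are called *old*. We choose $V_i$ so large that $L$ bounds the number of old letters, their reciprocal volumes, their return times, and the reciprocal Jacobians of $f^l$ on them for $l\le R$. This is not circular: since $m(s_*)$ is bounded below, these quantities are bounded in terms of $V_1,\dots,V_{i-1}$ alone.

To bound $\rho$, consider a family $\mathcal S$ of letters of stage $i$, and put
$$\psi=\sum_{s\in\mathcal S}\frac{m(s)}{m(w(s))}\mathbf 1_{[w(s)]}.$$
This is the density of the image under $f$ of the volume on these letters. After the first $t$ letters of $w(s)$ have been removed, this mass has density at most $F^t_*\psi$. Removing an old letter takes at most $L$ steps, and each intermediate iterate has at most $L$ affine pieces with Jacobian at least $1/L$. So the removal of old letters in the columns over $\mathcal S$ contributes to $\|\bar R\rho\|_p$ at most
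$$L^3\sum_{0\le t<\max|w(s)|}\|F^t_*\psi\|_p . \tag{5.13}$$
Note that $F_*$ contracts every $L^p(m)$, since $F$ preserves $m$.

For (H0), we take on the letter $s$
$$\delta(x)=\tfrac12\,m(s)\,m(w(s))\operatorname{dist}(Fx,\partial\Lambda).$$
The logarithm of the last factor lies in $L^q(m)$, and hence in $L^1(\nu)$ once $\rho\in L^p$. In both examples, a column of stage $i$ visits the letters of stage $i$ at most twice, and earlier columns do not visit them. By rapid growth of $(V_i)$, the total mass of later columns is less than the volume of stage $i$. So the $\nu$-measure of a stage is at most three times its volume. It is therefore enough to check that
$$\sum_i(\text{volume of stage }i)\cdot\max_{s\text{ of stage }i}\big|\log\big(m(s)m(w(s))\big)\big| \tag{5.14}$$
is finite. In both examples the $i$th term will be at most $L^CV^{-\epsilon}$. This also gives $|\chi-\chi_0|<\epsilon$ for large $V_1$.

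**Example B: the exponent $\chi/q$.** Stage $i$ has volume $3V^{-\epsilon}$. Put $\eta=V^{-1/q-2\epsilon}$. Let $\mathcal U$ be the set of words $u$ in old letters such that $m(u)\le1/V$ and no proper prefix of $u$ has this property. The boxes $[u]$ are disjoint, with $|u|\le2L$ and $m(u)\ge1/(VL)$. They cover all of $\Lambda$ except a set of volume $O(LV^{-\epsilon})$.

For each $u\in\mathcal U$, create two letters $s_u$ and $s_u'$ with
$$m(s_u)=V^{-\epsilon}m(u),\quad w(s_u)=us_*,\qquad m(s'_u)=\eta\,m(u),\quad w(s'_u)=us_u .$$
On this stage $R\le L^3$, so $m\{R>n\}\le C\exp(-\epsilon n^{1/3})$. The tower is aperiodic, since $R=1$ on $s_*$. By [21], such a tower has stretched exponential decay of correlations for Hölder against bounded observables. In view of (T1), this gives (H1) with a stretched exponential rate. We may also take $a_0=1$.

We check that $\rho\in L^p$. For the family $\{s_u\}$ we have $\psi\le CV^{-\epsilon}$. For the family $\{s'_u\}$ we have $\|\psi\|_1\le\eta$ and $\|\psi\|_\infty\le\eta V^{1+\epsilon}L$. Hence
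$$\|\psi\|_p\le\eta(V^{1+\epsilon}L)^{1/q}\le LV^{-\epsilon}.$$
Once $u$ has been removed from $us_u$, the mass is uniform on $s_u$ with density $\eta V^\epsilon$. Its further contribution is thus $\eta V^\epsilon$ times that of the column over $s_u$. By (5.13), the levels above the base in stage $i$ contribute at most $L^CV^{-\epsilon}$ to $\|\rho\|_p$. This is summable in $i$. The maximum in (5.14) is $O(L)$, so (H0) holds too.

The union of the boxes $[us_*]$, $u\in\mathcal U$, has volume at least $m(s_*)/2$ at every stage. So a positive measure set of points $z$ lies in such a box at infinitely many stages. Fix such a point and such a stage, and put $r=4\operatorname{width}[u]$.

The boxes $[us_u]$ and $[us_*]$ have the same cross-section in the last $d-1$ coordinates. It is a cube of side $\kappa_2^{-|u|-1}\ge cr$. Consider the tower points at level $1$ over $s'_u$ whose projection $x=h_uh_{s_u}y$ is within $r/4$ of $z$ in these coordinates. Before its excursion ends, such a point moves as follows:
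$$h_uh_{s_u}y\ \longmapsto\ \cdots\ \longmapsto\ h_{s_u}y\ \longmapsto\ h_uh_{s_*}y .$$
The first and last points lie in $[u]$ and have the same last $d-1$ coordinates. So both lie in $B(z,r/2)$.

These tower points have measure at least
$$c\,\eta\,m(u)\,\big(r\kappa_2^{|u|}\big)^{d-1}\ge c\,\eta r^d .$$
Thus $\theta^-(r)\ge c\eta$. The law of large numbers for the letters of $z$ gives $V=N^{\chi+o(1)}$. Hence $\theta^-(r)\ge N^{-\chi/q-3\epsilon}$ along a sequence $r\to0$. Since $\chi/q<1$, Lemma 5.2 applies and proves part 1 of the theorem.

**Example C: the exponent $a_1=\beta/(q\beta+1)$.** By Example A we may assume $a_1<\beta-1$, so that $a_1<a_0$. Put
$$r=V^{-1/d},\qquad k=\lceil\log_2(\sqrt d/r)\rceil,\qquad\ell=\lfloor V^{1/(q\beta+1)}\rfloor,\qquad\eta=V^{-a_1-\epsilon}.$$
Stage $i$ has volume $\eta$. Note that $\ell\eta\le V^{-\epsilon}$.

A *block* is a word of $k$ old letters. Its box has diameter at most $r$. Consider the concatenations $w=uv_1\cdots v_\ell$ of blocks such that $\operatorname{dist}([u],[v_t])\le2r$ for some $t$. For given $v_1,\dots,v_\ell$, the admissible blocks $u$ have total volume at most $C_2\ell/V$, where $C_2\ge1$ depends only on $d$. For each such $w$, create a letter $s_w$ with
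$$m(s_w)=\frac{\eta V}{2C_2\ell}\,m(w),\qquad w(s_w)=w .$$
These letters have total volume at most $\eta/2$.

On this stage $R\le\ell L^3$, and $\eta(\ell L^3)^\beta\le1$. Hence $m\{R>n\}=O(n^{-\beta})$. We have $\|\psi\|_1\le\eta$ and $\|\psi\|_\infty\le\eta V/\ell$, so
$$\|\psi\|_p\le\eta(V/\ell)^{1/q}\le CV^{-\epsilon}.$$
Summing over $u$ shows that $F_*^t\psi\le\eta$ for $t\ge k$. So (5.13) is at most $L^C(V^{-\epsilon}+\ell\eta)$, and $\rho\in L^p$. The maximum in (5.14) is at most $\ell L^C$, so (H0) holds.

The blocks cover $\Lambda$ except for a set of volume at most $2k\eta$. By Fubini's theorem, Markov's inequality and Borel–Cantelli, they cover at least half of $B(z,r)$ for almost every $z$ and all large $i$. The blocks meeting $B(z,r)$ then have total volume $\xi\approx1/V$, and they lie in $B(z,2r)$.

Consider the words $w$ in which $u$ and exactly one $v_t$ are among these blocks. They are admissible, and their total volume is at least
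$$\ell\xi^2(1-2k\eta-\xi)^{\ell-1}\ge c\ell/V^2 .$$
For each such word, level $1$ over $s_w$ projects into $[u]$, and the same excursion later visits $[v_t]$. Therefore
$$\theta^-(4r)\ge cV\cdot\frac{\eta V}\ell\cdot\frac\ell{V^2}=c\eta .$$
Lemma 5.2 gives $\mathcal B(n)\ge cn^{-a_1-2\epsilon}$ for infinitely many $n$.

**Completing the proof.** Example B satisfies the tail hypothesis for every $\beta$. For part 2, choose Example A, B or C according to which term of (1.2) is smallest at $\chi=\chi_0$, preferring A in the case of a tie. Replacing $\chi_0$ by $\chi$ changes $a$ by at most $\epsilon$. ∎

## References

1. J. Aaronson and M. Denker. Local limit theorems for partial sums of stationary sequences generated by Gibbs–Markov maps. *Stoch. Dyn.* **1** (2001), 193–237.
2. J. F. Alves, C. L. Dias and S. Luzzatto. Geometry of expanding absolutely continuous invariant measures and the liftability problem. *Ann. Inst. H. Poincaré C* **30** (2013), 101–120.
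3. L. Bunimovich and Y. Su. Maximal large deviations and slow recurrences in weakly chaotic systems. arXiv:2208.03603.
4. J.-R. Chazottes and P. Collet. Poisson approximation for the number of visits to balls in non-uniformly hyperbolic dynamical systems. *Ergodic Theory Dynam. Systems* **33** (2013), 49–80.
5. P. Collet. Statistics of closest return for some non-uniformly hyperbolic systems. *Ergodic Theory Dynam. Systems* **21** (2001), 401–420.
6. A. C. M. Freitas, J. M. Freitas and M. Todd. Speed of convergence for laws of rare events and escape rates. *Stochastic Process. Appl.* **125** (2015), 1653–1687.
7. C. Gupta, M. P. Holland and M. Nicol. Extreme value theory and return time statistics for dispersing billiard maps and flows, Lozi maps and Lorenz-like maps. *Ergodic Theory Dynam. Systems* **31** (2011), 1363–1390.
8. N. Haydn and K. Wasilewska. Limiting distribution and error terms for the number of visits to balls in non-uniformly hyperbolic dynamical systems. arXiv:1402.2990.
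9. N. Haydn and F. Yang. Poisson law for returns of maps on compact manifolds. arXiv:1602.01923.
10. M. Hirata, B. Saussol and S. Vaienti. Statistics of return times: a general framework and new applications. *Comm. Math. Phys.* **206** (1999), 33–55.
11. M. P. Holland and M. Nicol. Speed of convergence to an extreme value distribution for non-uniformly hyperbolic dynamical systems. *Stoch. Dyn.* **15** (2015), no. 4.
12. M. P. Holland, P. Rabassa and A. E. Sterk. Quantitative recurrence statistics and convergence to an extreme value distribution for non-uniformly hyperbolic dynamical systems. arXiv:1404.3941 (version of September 2015).
13. G. Keller. Generalized bounded variation and applications to piecewise monotonic transformations. *Z. Wahrsch. Verw. Gebiete* **69** (1985), 461–478.
14. G. Keller. Rare events, exponential hitting times and extremal indices via spectral perturbation. *Dyn. Syst.* **27** (2012), 11–27.
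15. F. Ledrappier. Some properties of absolutely continuous invariant measures on an interval. *Ergodic Theory Dynam. Systems* **1** (1981), 77–93.
16. F. Pène and B. Saussol. Poisson law for some nonuniformly hyperbolic dynamical systems with polynomial rate of mixing. arXiv:1401.3599.
17. B. Saussol, S. Troubetzkoy and S. Vaienti. Recurrence and Lyapunov exponents. *Mosc. Math. J.* **3** (2003), 189–203.
18. Y. Su and L. A. Bunimovich. Poisson approximations and convergence rates for hyperbolic dynamical systems. *Comm. Math. Phys.* **390** (2022), 113–168.
19. L.-S. Young. Decay of correlations for certain quadratic maps. *Comm. Math. Phys.* **146** (1992), 123–138.
20. L.-S. Young. Statistical properties of dynamical systems with some hyperbolicity. *Ann. of Math.* **147** (1998), 585–650.
21. L.-S. Young. Recurrence times and rates of mixing. *Israel J. Math.* **110** (1999), 153–188.
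22. L. Zhang. Borel–Cantelli lemmas and extreme value theory for geometric Lorenz models. *Nonlinearity* **29** (2016), 232–255.
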